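\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm-nono}{Theorem}
\newtheorem*{lm-nono}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\cd}{cd}

\title{A short proof of a G3-criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subvariety is G2 if its formal rational functions form a finite extension of
the function field of the ambient variety, and G3 if this extension is trivial.
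Halic proved that G2 implies G3 for the members of suitable covering families,
provided that the ambient variety is simply connected or the self-intersection
is non-zero.

We deduce both cases from a single lemma on finite covers, which is proved by
counting dimensions in a Stein factorization. The argument needs fewer
hypotheses than the original one. It also gives a connectedness theorem without
any G2-assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a connected subvariety of a smooth complex projective variety $X$.
Following Hironaka--Matsumura~\cite{HM}, one compares the rational functions on
$X$ with the formal rational functions along $Y$. The subvariety is called G2
when the second field is finite over the first, and G3 when they are equal.
Positivity of the normal bundle gives G2 (see~\cite{Har70,Hal18}), but passing
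to G3 requires global information. For homogeneous varieties, this information
comes from the translates of $Y$, as in the work of Chow~\cite{Chow}; see also
B\u{a}descu~\cite[Chapter~13]{Bad}.

Halic replaced the translates by the members of a covering family. The purpose
of this note is to give a simpler proof of his main result,
\cite[Theorem~3.1]{Hal}, an earlier form of which appears in
\cite[Section~8]{Hal15}. The terminology is recalled in
Definition~\ref{def:family}.

\begin{thm-nono}[Halic; \textit{cf.}~Theorem~\ref{thm:g3}]
Let $(Y_s)_{s\in S}$ be a flat, movable family with irreducible general
isotropy, such that each effective divisor of $X$ meets the general member. Let
$Y$ be a member which is G2 in $X$. Suppose that $X$ is algebraically simply
connected, or that $[Y]^2$ is numerically non-zero. Then $Y$ is G3 in $X$, and
$\cd(X\setminus Y)\leqslant\dim X-2$.
\end{thm-nono}

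As in~\cite{Hal}, the starting point is the classical cover $f\colon X'\to X$
attached to a G2-subvariety. It is \'etale along a copy $Y'$ of $Y$, and one has
to show that its degree is one. Halic singles out a component of the pulled-back
family and passes to its geometric generic fibre over $S$. He then proves that
$f$ is \'etale by combining specialization of components with their conjugacy
under the absolute Galois group of $\C(S)$. The case $[Y]^2\neq0$ takes a further
argument, which uses the deformation equivalence of the components of $f^{-1}(Y)$
to compute intersection products on $X'$. We replace all these steps by the
following statement.

\begin{lm-nono}[\textit{cf.}~Lemma~\ref{lm:key}]
If the image of a closed subset $Z\subset X'$ meets all the members of the
family, then $Z$ meets every connected component of $f^{-1}(Y)$.
\end{lm-nono}

Applied to a ramification divisor, the lemma shows that $f$ is \'etale. Applied
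to $Z=Y'$, it shows that $f^{-1}(Y)=Y'$. These are the two cases of the theorem.
The remaining ingredients are purity of the branch locus and, for the bound on
the cohomological dimension, Speiser's theorem. Both are needed in~\cite{Hal} as
well. No result of~\cite{Hal} is used here.

The proof also shows that the family need not be normal, and that flatness serves
only to interpret the numerical hypotheses. The condition $[Y]^2\neq0$ can be
weakened to the requirement that $Y$ meets the other members. In that case the
G3-property follows without purity and without any hypothesis on divisors.

The tools in the lemma are classical. Applying Stein factorization to an
irreducible incidence variety is the method of Jouanolou's proof of Bertini's
connectedness theorem (\cite{Jou}; see~\cite[Section~3.3]{Laz}), and of the
Mumford-type connectedness theorems in~\cite{Deb96} and
\cite[Section~3.2]{Hal}. The fibre product of the family with $X'$ is already
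considered in~\cite{Hal}. Connectedness of the isotropy and incidence with
divisors also play a central role in Koll\'ar's study of neighbourhoods in
homogeneous spaces~\cite{Kol}. Our contribution is the formulation of the lemma
and the observation that it settles both cases at once.

Section~\ref{sct:mov} contains the background and the lemma. In
Section~\ref{sct:crit} we prove the criterion, recover its consequences for local
complete intersections, and show what remains true without the G2-hypothesis.

\section{Movable subvarieties and finite covers}\label{sct:mov}

\subsection{Background}

Varieties are irreducible and defined over $\C$, and divisors are non-zero.
Throughout, $X$ is smooth and projective, of dimension $n$. For a non-empty,
connected, closed subscheme $Y\subsetneq X$, we write $\hat X_Y$ for the formal
completion and $\C(\hat X_Y)$ for its field of rational functions~\cite{HM}. Thus
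$Y$ is G2 if $[\C(\hat X_Y):\C(X)]$ is finite, and G3 if this degree is one. We
write $\cd$ for the coherent cohomological dimension.

We shall quote two classical theorems.

\begin{thm-nono}[Purity; \textit{cf.}~{\cite[Expos\'e~X, 3.1]{SGA1}}]
Let $f\colon X'\to X$ be finite and surjective, with $X'$ a normal variety. If
the locus in $X'$ where $f$ is not \'etale contains no divisor, then it is empty.
\end{thm-nono}

\begin{thm-nono}[Speiser; \textit{cf.}~{\cite[(3.2)]{Spe}}]
One has $\cd(X\setminus Y)\leqslant n-2$ if and only if $Y$ is G3 in $X$ and
meets every effective divisor.
\end{thm-nono}

The next construction is due to Hartshorne and Gieseker; see~\cite{Gie} and
\cite[Corollary~9.20]{Bad}. It does not involve families, and it is simply quoted
in~\cite{Hal}. We recall its proof for completeness.

\begin{lemma}\label{lm:cover}
Suppose $Y$ is G2, and let $f\colon X'\to X$ be the normalization of $X$ in
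$\C(\hat X_Y)$. Then $f^{-1}(Y)$ has a connected component $Y'$ which maps
isomorphically onto $Y$ and along which $f$ is \'etale. Moreover, $Y'$ is G3 in
$X'$.
\end{lemma}

\begin{proof}
For a closed point $y\in Y$, the noetherian local ring $\cO_{\hat X_Y,y}$ has the
same completion as $\cO_{X,y}$. So it is regular, hence integrally closed. Local
sections of $f_*\cO_{X'}$ are formal rational functions which are integral over
$\cO_X$. Their germs therefore lie in the rings $\cO_{\hat X_Y,y}$, and we obtain
a homomorphism of $\cO_X$-algebras $f_*\cO_{X'}\to\cO_{\hat X_Y}$. Its composition
with $\cO_{\hat X_Y}\to\cO_Y$ defines a section $\sigma$ of $f^{-1}(Y)\to Y$.

On completed local rings we get homomorphisms
\[
\hat\cO_{X,y}\longrightarrow\hat\cO_{X',\sigma(y)}\longrightarrow\hat\cO_{X,y}
\]
whose composition is the identity. All three rings have dimension $n$. The middle
one is a domain, because normal varieties are analytically irreducible
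\cite[Chapter~VIII, \S13]{ZS}. So the second arrow, being surjective, is an
isomorphism, and $f$ is \'etale at $\sigma(y)$. It follows that the section
$\sigma$ is an open and closed immersion; put $Y':=\sigma(Y)$. Finally, $f$
identifies $\hat X'_{Y'}$ with $\hat X_Y$. Hence $\C(\hat X'_{Y'})$ has the same
degree over $\C(X)$ as its subfield $\C(X')$, and the two fields coincide.
\end{proof}

By construction, $Y$ is G3 in $X$ exactly when $\deg f=1$.

\subsection{Mobility}

\begin{definition}[\textit{cf.}~{\cite[Section~2]{Hal}}]\label{def:family}
A \emph{family} is an irreducible closed subvariety $\cY\subset S\times X$ which
surjects onto a quasi-projective variety $S$. Its \emph{members} are the fibres
$Y_s\subset X$ of $\cY\to S$. Let $\rho\colon\cY\to X$ be the second projection.
\begin{enumerate}
\item The family is \emph{movable} if $\rho$ is dominant.
\item A movable family has \emph{irreducible general isotropy} if $\rho^{-1}(x)$
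is irreducible for all $x$ in a dense open subset of $X$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rk:meet}
Let $Z\subset X$ be closed.
\begin{enumerate}
\item The set of $s\in S$ with $Y_s\cap Z\neq\emptyset$ is closed, since
$\cY\to S$ is proper. So $Z$ meets the general member if and only if it meets all
the members.
\item Suppose that $\cY\to S$ is flat and that $Z$ supports a cycle $z$ such that
$[Y_o]\cdot z$ is numerically non-zero for some $o\in S$. Then $Z$ meets all the
members. Indeed, the numerical class of $Y_s$ does not depend on $s$, and cycles
with disjoint supports have product zero.
\end{enumerate}
\end{remark}

\subsection{Pre-images under finite covers}

\begin{lemma}\label{lm:key}
Let $\cY$ be a movable family with irreducible general isotropy, and let
$f\colon X'\to X$ be a finite surjective morphism of varieties. Let $Z\subset X'$
be a closed subset such that $f(Z)$ meets all the members of $\cY$. Then, for
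every $s\in S$, the set $Z$ meets every connected component of $f^{-1}(Y_s)$.
\end{lemma}

\begin{proof}
Consider the closed subset
\[
T:=\{(s,x')\mid f(x')\in Y_s\}\subset S\times X'.
\]

\emph{Claim}. $T$ is irreducible.

We may view $T$ as the pre-image of the diagonal under
$\rho\times f\colon\cY\times X'\to X\times X$. As $X$ is smooth, $T$ is locally
defined by $n$ equations in $\cY\times X'$, so its components have dimension at
least $\dim\cY$. But $T\to\cY$ is finite. Hence every component surjects onto
$\cY$, thus dominates $X$, thus dominates $X'$. Consequently, any two non-empty
open subsets of $T$ both meet the fibre of $T\to X'$ over a general point $x'$.
This fibre is $\rho^{-1}(f(x'))$, which is irreducible, so the two open subsets
intersect. The claim follows.

Now let $T\xrightarrow{g}S'\xrightarrow{h}S$ be the Stein factorization of the
projective morphism $T\to S$ \cite[Corollary~III.11.5]{Har77}. Here $h$ is
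finite, $g$ is proper and surjective, and the fibres of $g$ are the connected
components of the sets $f^{-1}(Y_s)$. By the claim, $S'$ is irreducible. The
closed subset
\[
W:=g\bigl(T\cap(S\times Z)\bigr)\subset S'
\]
surjects onto $S$, by the hypothesis on $f(Z)$. Therefore
$\dim W\geqslant\dim S=\dim S'$, so $W=S'$. This says that $S\times Z$ meets
every fibre of $g$.
\end{proof}

\section{The G3-criterion and applications}\label{sct:crit}

\subsection{The criterion}

In view of Remark~\ref{rk:meet}, the statement below contains
\cite[Theorem~3.1]{Hal}, with either the set-theoretic or the numerical form of
its hypothesis on divisors.

\begin{theorem}\label{thm:g3}
Let $\cY$ be a movable family with irreducible general isotropy, and let $Y$ be a
member which is G2 in $X$. Then $Y$ is G3 in each of the following cases:
\begin{enumerate}
\item $X$ is algebraically simply connected, and every effective divisor meets
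all the members of $\cY$.
\item $Y$ meets all the members of $\cY$. This holds if $\cY\to S$ is flat and
$[Y]^2$ is numerically non-zero.
\end{enumerate}
In both cases, if $Y$ meets every effective divisor $($as it does in {\rm(i))},
then $\cd(X\setminus Y)\leqslant n-2$.
\end{theorem}

\begin{proof}
Take $f\colon X'\to X$ and $Y'$ as in Lemma~\ref{lm:cover}. We show that
$\deg f=1$.

(i) Let $D'\subset X'$ be a prime divisor. Then $f(D')$ is a divisor, so it meets
all the members. By Lemma~\ref{lm:key}, $D'$ meets $Y'$. As $f$ is \'etale along
$Y'$, its non-\'etale locus contains no divisor. By purity, $f$ is \'etale. Since
$X$ is algebraically simply connected, $\deg f=1$.

(ii) Apply Lemma~\ref{lm:key} to $Z=Y'$, whose image is $Y$. We find that $Y'$
meets every connected component of $f^{-1}(Y)$. It is itself such a component, so
$f^{-1}(Y)=Y'$. Thus the fibre of $f$ over a point of $Y$ is a single reduced
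point, and $\deg f=1$.

The numerical condition in (ii) is sufficient by Remark~\ref{rk:meet}(ii), and
the last assertion is Speiser's theorem.
\end{proof}

We next recover \cite[Corollaries~3.2 and~3.3]{Hal}, which make up the first
theorem in the introduction of that article. A local complete intersection (lci)
subvariety $Y$ is called $1^{>0}$ if its co-normal bundle is not pseudo-effective
and $\cd(X\setminus Y)\leqslant n-2$. The first of these conditions implies that
$Y$ is G2, and it holds for strongly movable lci subvarieties; see
\cite[Corollary~2.6, Definition~3.4, Proposition~3.5]{Hal18}. As in~\cite{Hal},
these facts serve only to supply the G2-hypothesis.

\begin{corollary}\label{cor:lci}
Let $Y$ be an lci subvariety whose co-normal bundle is not pseudo-effective,
for instance a strongly movable one. Suppose that $Y$ belongs to a flat, movable
family with irreducible general isotropy, and that $[Y]\cdot[D]$ is numerically
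non-zero for every effective divisor $D$.
\begin{enumerate}
\item If $X$ is rationally connected, or if $[Y]^2$ is numerically non-zero, then
$Y$ is G3 and $1^{>0}$. The second alternative holds when the normal bundle is
ample and $2\dim Y\geqslant n$.
\item In any case, $Y$ lifts isomorphically to a subvariety $Y'$ of a finite
\'etale cover $X'$ of $X$, such that $Y'$ is G3 and $1^{>0}$ in $X'$.
\end{enumerate}
\end{corollary}

\begin{proof}
The subvariety $Y$ is G2, and every effective divisor meets all the members, by
Remark~\ref{rk:meet}(ii).

(i) Smooth, projective, rationally connected varieties are simply connected
\cite[Corollary~4.18]{Deb01}, so Theorem~\ref{thm:g3} applies in both
alternatives. If the normal bundle $N$ is ample, of rank $c\leqslant\dim Y$, then
$[Y]^2=c_c(N)\cap[Y]$ has positive degree by~\cite{FL}.

(ii) Before invoking simple connectedness, the proof of Theorem~\ref{thm:g3}(i)
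showed that $f$ is \'etale and that $Y'$ meets every divisor of $X'$. By
Lemma~\ref{lm:cover}, $Y'$ is G3, and its normal bundle is that of $Y$. It remains
to apply Speiser's theorem on $X'$.
\end{proof}

\subsection{Connectedness without the G2-property}

The same lemma gives a Fulton--Hansen-type statement, which was not needed above.
By B\u{a}descu--Schneider~\cite[(2.7)]{BS}, its conclusion is equivalent to $\C(X)$
being algebraically closed in $\C(\hat X_Y)$.

\begin{proposition}\label{prop:conn}
Let $Y$ be a connected member of a movable family with irreducible general
isotropy. Assume condition {\rm(i)} or {\rm(ii)} of Theorem~\ref{thm:g3}. Then the
pre-image of $Y$ under any proper surjective morphism $V\to X$, with $V$ a
variety, is connected.
\end{proposition}

\begin{proof}
By Stein factorization we may assume that $V\to X$ is finite. Let
$f\colon X'\to X$ be the normalization of $X$ in a Galois closure of $\C(V)$, with
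group $G$. Since $X'$ surjects onto $V$, it is enough to show that $f^{-1}(Y)$ is
connected. Let $C$ be one of its connected components. The set $G\cdot C$ and its
complement in $f^{-1}(Y)$ are closed and $G$-invariant, so their images are
disjoint closed sets covering $Y$. Hence $G\cdot C=f^{-1}(Y)$ and $f(C)=Y$.

In case (ii), apply Lemma~\ref{lm:key} to $Z=C$. In case (i), let $H\subset G$ be
generated by the elements which fix some prime divisor of $X'$ pointwise. Then
$X'/H\to X$ is unramified in codimension one, hence \'etale by purity, so $H=G$.
By Lemma~\ref{lm:key}, every prime divisor meets $C$. Thus each of the generators
fixes a point of $C$, and therefore preserves $C$. We conclude that
$f^{-1}(Y)=G\cdot C=C$.
\end{proof}

\subsection{Examples}

\begin{example}
The incidence condition in Theorem~\ref{thm:g3}(ii) holds whenever the members
have a common point. It can therefore be used when $2\dim Y<n$, where $[Y]^2$
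always vanishes. For the lines through a fixed point of $\mathbb P^n$,
Proposition~\ref{prop:conn} is the Bertini-type statement that the pre-image of a
line under a proper surjective morphism of varieties is connected.
\end{example}

\begin{example}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, and consider the lines which
avoid that point. They are G2, having ample normal bundle, and any two of them
meet. So Theorem~\ref{thm:g3}(ii) applies, although these lines miss the
exceptional curve. By Speiser's theorem, their complements have cohomological
dimension greater than $n-2=0$. Thus the hypothesis on divisors cannot be removed
from the last assertion of the theorem.
\end{example}

\end{document}
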